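# A Titchmarsh theorem on Lie groups and the zero divisor problem for connected groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the convolution algebra of compactly supported measures on a connected locally compact group has no zero divisors if and only if the group has no nontrivial compact subgroup. This settles Garncarek's topological version of Kaplansky's problem for all connected locally compact groups, including the simply connected solvable Lie groups and the universal cover of $SL_2(\mathbb R)$. The main step is a support theorem valid on every Lie group: each exposed point of $\operatorname{supp}f\cdot\operatorname{supp}g$ belongs to $\operatorname{supp}(f*g)$.

## 1. Introduction

For a locally compact group $G$, let $C_c(G)\subset M_c(G)$ be the convolution algebras of compactly supported continuous functions and complex measures. For a Lie group, $\mathcal E'(G)\supset M_c(G)$ is the algebra of compactly supported distributions. A group is *compact-free* if it has no nontrivial compact subgroup.

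Garncarek [4] asked whether $M_c(G)$ is free of zero divisors whenever $G$ is compact-free. For connected Lie groups he divided the problem into three questions.

1. Can $M_c(G)$ have zero divisors when $G$ is simply connected and solvable?
2. Does $M_c(\widetilde{SL}_2(\mathbb R))$ have zero divisors?
3. If $M_c(G_1)$ and $M_c(G_2)$ have no zero divisors, can $M_c(G_1\rtimes G_2)$ have them?

### Previous results

On $\mathbb R^n$, the theorem of Titchmarsh [16] and Lions [7] states that
$$\operatorname{conv}\operatorname{supp}(f*g)=\operatorname{conv}\operatorname{supp}f+\operatorname{conv}\operatorname{supp}g .$$
Weiss [17] excluded zero divisors for compact-free locally compact abelian groups. Garncarek [4] did so for simply connected supersolvable Lie groups, those whose Lie algebra has a complete flag of ideals. To my knowledge this is the best previous result for connected groups. It covers neither $\widetilde{SL}_2(\mathbb R)$ nor the universal cover of the motion group of the plane.

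Recently Qin [11] excluded zero divisors for twisted convolution on $\mathbb R^{2n}$, even for supports in a cone. His proof rests on the identity $\operatorname{conv}\operatorname{supp}(f\star f)=2\operatorname{conv}\operatorname{supp}f$ for twisted squares.

For discrete groups the problem is Kaplansky's zero divisor conjecture over $\mathbb C$. That conjecture has been disproved in positive characteristic [10, 6]. The complex case appears to remain open, and we prove nothing new about it.

### New results

**Theorem A.** *For a connected locally compact group $G$ the following are equivalent:*

1. *$G$ is compact-free;*
2. *$M_c(G)$ has no zero divisors;*
3. *$C_c(G)$ has no zero divisors.*

*In this case $G$ is a Lie group, $\mathcal E'(G)$ has no zero divisors, and the only units of $\mathcal E'(G)$ are the nonzero multiples of point masses. These conclusions also hold for every compact-free locally compact group whose group of components has the unique product property.*

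An extension of compact-free groups is compact-free. So all three questions have negative answers for connected groups.

Theorem A follows from a support theorem. Let $G$ be a Lie group with Lie algebra $\mathfrak g$, and fix a Euclidean norm on $\mathfrak g$. For $X\in\mathfrak g$, let $X\varphi(z)$ and $X^2\varphi(z)$ be the first two derivatives of $t\mapsto\varphi(z\exp tX)$ at $0$. A smooth real function $\varphi$ is *strictly convex at $z$* if $X^2\varphi(z)>0$ for all $X\ne0$.

**Definition.** A point $z$ of a compact set $K\subset G$ is *extreme* if $zx\in K$ and $zx^{-1}\in K$ together imply $x=e$. It is *exposed* if it is extreme and there is a smooth function $\varphi$ near $z$, strictly convex at $z$, such that $\varphi|_K$ has a local maximum at $z$.

Extreme points of this kind were introduced for discrete groups by Bowditch [1]. Both notions are preserved by left and right translations.

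We also allow a twist. Throughout, $\omega:G\times G\to\mathbb C\setminus\{0\}$ is any real-analytic function, and
$$\langle f*_\omega g,F\rangle=\langle f(x)\otimes g(y),\ \omega(x,y)F(xy)\rangle .$$
Ordinary convolution is the case $\omega=1$. We always have $\operatorname{supp}(f*_\omega g)\subset\operatorname{supp}f\cdot\operatorname{supp}g$.

**Theorem B.** *Let $G$ be any Lie group and $f,g\in\mathcal E'(G)$. Every exposed point of $\operatorname{supp}f\cdot\operatorname{supp}g$ belongs to $\operatorname{supp}(f*_\omega g)$.*

Call a smooth function $q:G\to\mathbb R$ *admissible* if it has the following two properties.

* **(Q1)** If $q(zx)\le q(z)$ and $q(zx^{-1})\le q(z)$, then both are equalities.
* **(Q2)** On each compact set, $X^2q\ge-C|X|\,|Xq|$ for some constant $C$ and all $X\in\mathfrak g$.

A smooth function with $q(zx)+q(zx^{-1})\ge2q(z)$ for all $z,x$ is admissible, since then $X^2q\ge0$. Orbit maps of smooth actions of connected groups on $\mathbb R$ are also admissible (Lemma 5).

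**Theorem C.** *Let $G$ be a connected compact-free Lie group, and let $f,g\in\mathcal E'(G)$ be nonzero, with supports $A,B$. Then $f*_\omega g\neq 0$, and for every admissible $q$,*
$$\max_{\operatorname{supp}(f*_\omega g)}q=\max_{AB}q .$$
*In particular:*

* *(a) If $G$ is simply connected and two-step nilpotent, then $\operatorname{conv}\operatorname{supp}(f*g)=\operatorname{conv}(AB)$ in exponential coordinates.*
* *(b) If $G=\mathbb R^n$, then $\operatorname{conv}\operatorname{supp}(f*_\omega g)=\operatorname{conv}A+\operatorname{conv}B$.*

Part (b) extends Qin's identity from squares to two arbitrary factors and to all analytic twists.

**Corollary D.** *Every Lie group has an identity neighbourhood $U$ such that $f*g\ne0$ for all nonzero $f,g\in\mathcal E'(G)$ supported in $U$.*

### Method

The global argument resembles one in Führ's work on the weak Paley–Wiener property [3]. Führ slices a compactly supported function along the translates of a subgroup and lifts a nonvanishing statement from the slices to the group. He then iterates along a series of subgroups, reducing the analysis to the abelian Paley–Wiener theorem.

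We run a slicing induction on supports (Section 4). We take a subgroup $H$ with $G/H\cong\mathbb R$ and keep only the outermost slice. Then $H$ need not be normal, so the induction also applies to $\widetilde{SL}_2(\mathbb R)$. It produces exposed points.

To rule out cancellation at an exposed point, we pair $(f*g)\otimes\overline{(f*g)}$ with a Gaussian kernel and regroup the four factors as $(f\otimes\bar g)\otimes\overline{(f\otimes\bar g)}$. Strict convexity makes the regrouped form positive up to exponentially small errors. A similar regrouping appears in proofs of Bombieri's inequality for products of polynomials; see [12].

The estimate in Section 2 uses the contour shifts and perturbed weights of analytic microlocal analysis [14, 13, 2]. We prove it in full. Standard facts about distributions can be found in [5].

## 2. A lower bound for analytic kernels

**Lemma 1.** *If $\nu\in\mathcal E'(\mathbb R)$ and $\langle\nu(s),e^{\lambda s}\rangle=O(e^{-c\lambda})$ as $\lambda\to+\infty$, then $\operatorname{supp}\nu\subset(-\infty,-c]$.*

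*Proof.* Translate so that $c=0$. By convolving with mollifiers supported in $[-\varepsilon,0]$, we may assume that $\nu\in C_c^\infty(-a,a)$ for some $a>0$.

The entire function $W(\lambda)=\langle\nu,e^{\lambda s}\rangle$ has exponential type and is bounded on the imaginary axis and the positive real axis. By the Phragmén–Lindelöf theorem in two quadrants, it is bounded for $\operatorname{Re}\lambda\ge0$. Also $|W(\lambda)|\le Ce^{a|\operatorname{Re}\lambda|}$ everywhere. The Paley–Wiener–Schwartz theorem gives $\operatorname{supp}\nu\subset[-a,0]$. ∎

**Proposition 2.** *Let $\Psi(u,v)$ and $\alpha(u,v)$ be real-analytic near the origin of $\mathbb R^N\times\mathbb R^N$. Assume that:*

* *$\Psi$ is real-valued, $\Psi(u,v)=\Psi(v,u)$ and $\Psi(0,0)=0$;*
* *the matrix $(\partial_{u_i}\partial_{v_j}\Psi(0,0))$ is positive definite;*
* *$\alpha$ is complex-valued and $\alpha(0,0)\ne0$.*

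*Then $0\in\mathbb R^N$ has an open neighbourhood $U$ with the following property. If $h\in\mathcal E'(U)$ and*
$$Q(\lambda):=\langle h\otimes\bar h,\ \alpha e^{\lambda\Psi}\rangle=O(e^{-c\lambda})\qquad(\lambda\to+\infty)$$
*for some $c>0$, then $0\notin\operatorname{supp}h$.*

*Proof.* **Step 0: normalization.** Put
$$p(u)=\Psi(u,0),\qquad \psi(u,v)=\Psi(u,v)-p(u)-p(v).$$
Then $p(0)=0$ and $\psi(u,0)=\psi(0,v)=0$. After a linear change of coordinates, $\psi(u,v)$ equals $u\cdot v$ plus terms of order at least three. We may assume $\alpha(0,0)=1$.

Let $D_r$ be the open ball of radius $r$ about $0$ in $\mathbb C^N$, and extend the dot product bilinearly. Let $\eta\in(0,\frac12)$ be small; it will be fixed in Step 1, depending only on $N$.

Replacing $\Psi,\alpha$ by $r^{-2}\Psi(ru,rv)$ and $\alpha(ru,rv)$ merely dilates $h$ and rescales $\lambda$. Taking $r$ small, we may assume that $\psi$ and $\alpha$ are holomorphic on $D_4\times D_4$ and that $p$ is holomorphic on $D_4$. We may also assume that $|\alpha-1|\le\eta$, and that
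$$R(z,v)=\psi(z,v)-z\cdot v$$
and its derivatives of order at most two are bounded by $\eta$. In Steps 0–2, the letter $C$ and the constants in $O(\cdot)$ depend only on $N$.

Integrating the mixed second derivatives gives
$$\psi(z,v)-\psi(w,v)-\psi(z,v')+\psi(w,v')=(z-w)\cdot(v-v')+O(\eta|z-w||v-v'|).\tag{1}$$
Since $\Psi$ is real and symmetric, $\overline{\psi(z,\bar w)}=\psi(w,\bar z)$. Thus the weights
$$\Phi_\delta(z)=\psi(z,\bar z)+\delta|z|^2,\qquad\delta\in\{0,\eta\},$$
are real. For small $\eta$, (1) yields
$$\Phi_0(z)+\Phi_0(w)-2\operatorname{Re}\psi(z,\bar w)\ge\tfrac12|z-w|^2.\tag{2}$$
Taking $w=0$ shows that $\Phi_0\ge0$.

Let $d\mu=(\lambda/\pi)^N dV$, where $dV$ is Lebesgue measure on $\mathbb C^N$. Write
$$F_\delta=|F|e^{-\lambda\Phi_\delta/2},\qquad\|F\|_{\delta,\Omega}^2=\int_\Omega F_\delta^2\,d\mu .$$
Let $\mathcal L$ be the $L^2$ space with norm $\|\cdot\|=\|\cdot\|_{0,D_2}$ and inner product $(\cdot,\cdot)$, linear in the first variable. Let $\mathcal H\subset\mathcal L$ be the closed subspace of holomorphic functions, and let $\Pi$ be the orthogonal projection onto it. For $z\in D_2$ define
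$$e_z(w)=\overline{\alpha(z,\bar w)e^{\lambda\psi(z,\bar w)}},\qquad TF(z)=(F,e_z).$$
Since $e_z\in\mathcal H$, we have $T\Pi=T$. By (2),
$$(TF)_0(z)\le2\int_{D_2}e^{-\lambda|z-w|^2/4}F_0(w)\,d\mu(w).\tag{3}$$
By Young's inequality, $T$ maps $\mathcal L$ to $\mathcal H$ with norm at most $C$.

**Step 1: $T$ is close to the identity in the interior.** We claim that, for small $\eta$ and all large $\lambda$,
$$\|TF-F\|_{\delta,D_1}\le\tfrac14\|F\|_{\delta,D_2}\qquad(F\in\mathcal H,\ \delta\in\{0,\eta\}).\tag{4}$$

Fix $z\in D_1$ and put
$$E(w,v)=\alpha(z,v)\,e^{\lambda(\psi(z,v)-\psi(w,v))}F(w).$$
This function is holomorphic on $D_2\times D_4$, and $TF(z)=\int_{D_2}E(w,\bar w)\,d\mu(w)$.

Let $\partial_1$ denote the holomorphic gradient in the first variable. The map
$$\sigma\mapsto\delta\bar z+\partial_1R(z,\bar z)-\partial_1R(z,\bar z+\sigma)$$
is a contraction of $\overline{D_1}$. Its fixed point $\sigma$ satisfies $\sigma=O(\eta)$ and
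$$\partial_1\psi(z,\bar z+\sigma)=\partial_1\psi(z,\bar z)+\delta\bar z=\partial\Phi_\delta(z).\tag{5}$$

For $w\in D_2$, $0\le s\le1$ and $v=\bar w+s\sigma$, we have
$$\operatorname{Re}(\psi(z,v)-\psi(w,v))+\tfrac12(\Phi_\delta(w)-\Phi_\delta(z))=-\tfrac12|z-w|^2+O(\eta).$$
For small $\eta$ it follows that
$$e^{-\lambda\Phi_\delta(z)/2}|E(w,\bar w+s\sigma)|\le2e^{-\lambda/10}F_\delta(w)\qquad\text{if }|w-z|\ge\tfrac12.\tag{6}$$

Fix a radial $\chi\in C_c^\infty(D_1)$ with $0\le\chi\le1$ and $\chi=1$ on $D_{1/2}$. Put
$$I(s)=\int\chi(w-z)E(w,\bar w+s\sigma)\,d\mu(w).$$
Because $E$ is holomorphic,
$$\frac{d}{ds}E(w,\bar w+s\sigma)=\sum_j\sigma_j\frac{\partial}{\partial\bar w_j}\big[E(w,\bar w+s\sigma)\big].$$
After integration by parts, $I'(s)$ involves only the region $|w-z|\ge\frac12$. So does $TF(z)-I(0)$. Hence (6) gives
$$e^{-\lambda\Phi_\delta(z)/2}|TF(z)-I(1)|\le Ce^{-\lambda/10}\int_{D_2}F_\delta\,d\mu.\tag{7}$$

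To estimate $I(1)$, write $\zeta=w-z$ and $v_0=\bar z+\sigma$, and set
$$J(w)=F(w)e^{\lambda(\psi(z,v_0)-\psi(w,v_0))}.$$
Then $J$ is holomorphic and $J(z)=F(z)$. By (1),
$$E(w,\bar w+\sigma)=J(w)e^{-\lambda|\zeta|^2}\,\alpha(z,\bar w+\sigma)\,e^{O(\eta\lambda|\zeta|^2)}.$$
Consider the real function
$$w\mapsto\operatorname{Re}(\psi(z,v_0)-\psi(w,v_0))+\tfrac12(\Phi_\delta(w)-\Phi_\delta(z)).$$
It vanishes at $z$, and so does its gradient, by (5). Its second derivatives differ from those of $\frac12|w|^2$ by $O(\eta)$. Therefore
$$e^{-\lambda\Phi_\delta(z)/2}|J(w)|\le e^{\lambda(1/2+C\eta)|\zeta|^2}F_\delta(w).$$
Using $|e^\tau-1|\le|\tau|e^{|\tau|}$, we obtain for small $\eta$
$$
\begin{aligned}
e^{-\lambda\Phi_\delta(z)/2}\big|E(w,\bar w+\sigma)-J(w)e^{-\lambda|\zeta|^2}\big|
&\le C\eta(1+\lambda|\zeta|^2)e^{-\lambda(1/2-C\eta)|\zeta|^2}F_\delta(w)\\
&\le C\eta\,e^{-\lambda|\zeta|^2/4}F_\delta(w).
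\end{aligned}\tag{8}
$$
The mean value property gives
$$\int\chi(\zeta)J(z+\zeta)e^{-\lambda|\zeta|^2}d\mu(\zeta)=\kappa_\lambda F(z),\qquad\kappa_\lambda=\int\chi(\zeta) e^{-\lambda|\zeta|^2}d\mu(\zeta)\longrightarrow1 .$$
Combining this with (7) and (8),
$$(TF-F)_\delta(z)\le|1-\kappa_\lambda|F_\delta(z)+C\int_{D_2}\big(\eta e^{-\lambda|z-w|^2/4}+e^{-\lambda/10}\big)F_\delta(w)\,d\mu(w).$$
Young's inequality now gives $\|TF-F\|_{\delta,D_1}\le(C\eta+o(1))\|F\|_{\delta,D_2}$, uniformly in $F$. Fix $\eta$ so small that $C\eta<\frac14$ and the earlier smallness requirements hold. This proves (4).

**Step 2: off-diagonal decay of $\Pi$.** Let $S=D_2\setminus D_1$. Suppose that $b\in\mathcal L$ vanishes outside $S$, and put $F=\Pi b$. Since $TF=Tb$, (4) gives
$$\|F\|_{\eta,D_2}\le\|F\|_{\eta,S}+\tfrac14\|F\|_{\eta,D_2}+\|Tb\|_{\eta,D_1}.$$
The first term on the right is at most $e^{-\lambda\eta/2}\|b\|$.

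If $|w|\ge1$, then $|z|\ge\frac12$ or $|z-w|\ge\frac12$, so $\frac\eta2|z|^2+\frac14|z-w|^2\ge\frac\eta8$. By (3), the last term is therefore at most $C\lambda^Ne^{-\lambda\eta/8}\|b\|$. Hence
$$\|\Pi b\|_{\eta,D_2}\le C\lambda^Ne^{-\lambda\eta/8}\|b\| .$$

Choose $\rho\in(0,\frac12)$ such that $\Phi_\eta\le\eta/40$ and $\operatorname{Re}p\le\eta/20$ on $D_{2\rho}$. Since $\frac18-\frac1{80}>\frac1{10}$, the mean value inequality on balls of radius $\rho$ gives, for large $\lambda$,
$$\sup_{D_\rho}|\Pi b|\le e^{-\lambda\eta/10}\|b\|.\tag{9}$$

**Step 3: positivity.** Set $U=D_\rho\cap\mathbb R^N$, and let $h\in\mathcal E'(U)$ satisfy $Q(\lambda)=O(e^{-c\lambda})$. Define
$$L(F)=\langle h,e^{\lambda p}F\rangle\qquad(F\in\mathcal H).$$
Since $h$ has finite order and compact support in $U$, Cauchy's estimates give
$$|L(F)|\le C_he^{\lambda\eta/20}\sup_{D_\rho}|F|,\tag{10}$$
with $C_h$ independent of $\lambda$. In particular, $L(F)=(F,k)$ for some $k=k_\lambda\in\mathcal H$. We have
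$$Tk(z)=\overline{L(e_z)}=\big\langle\bar h(v),\ \alpha(z,v)e^{\lambda(p(v)+\psi(z,v))}\big\rangle,$$
and therefore
$$(Tk,k)=L(Tk)=Q(\lambda).$$

By (9) and (10),
$$\|1_Sk\|^2=(\Pi(1_Sk),k)=L(\Pi(1_Sk))\le C_he^{-\lambda\eta/20}\|1_Sk\|.$$
Thus $\|1_Sk\|\le C_he^{-\lambda\eta/20}$. Split the integral $(Tk-k,k)$ over $D_1$ and $S$, and use (4) with $\delta=0$:
$$\big|Q(\lambda)-\|k\|^2\big|\le\tfrac14\|k\|^2+C\|k\|\,\|1_Sk\|\le\tfrac12\|k\|^2+C^2\|1_Sk\|^2 .$$
It follows that $\|k\|=O(e^{-2c'\lambda})$ for some $c'>0$.

**Step 4: reduction to the line.** Let $F$ be a polynomial. Since $\Phi_0\ge0$, we have $\|F\|=O(\lambda^{N/2})$. Hence
$$\langle h,e^{\lambda p}F\rangle=(F,k)=O(e^{-c'\lambda}),$$
where $c'$ does not depend on $F$. By Lemma 1, the push-forward $p_*(Fh)\in\mathcal E'(\mathbb R)$ is supported in $(-\infty,-c']$.

Take $\theta\in C_c^\infty(-c',\infty)$ equal to $1$ near $0$. The compactly supported distribution $(\theta\circ p)h$ annihilates every polynomial, so it is zero. Since $p(0)=0$, the distribution $h$ vanishes near $0$. ∎

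## 3. Proof of Theorem B

**Lemma 3.** *(i) Suppose that $e$ is an exposed point of $K$. There are a linear form $\xi$ and a positive definite quadratic form $P$ on $\mathfrak g$ such that $\xi(X)+P(X)<0$ for all small $X\ne0$ with $\exp X\in K$.*

*(ii) If $K$ lies in a closed subgroup $H$, every point of $K$ that is exposed in $H$ is exposed in $G$.*

*Proof.* (i) The function in the definition has an expansion
$$\varphi(\exp X)-\varphi(e)=\xi(X)+2P(X)+o(|X|^2)$$
with $P$ positive definite. For small $X$ with $\exp X\in K$, this gives $\xi(X)+P(X)\le-P(X)+o(|X|^2)$.

(ii) Translate the point to $e$. It is clearly extreme in $G$. Apply (i) in $H$, and extend $\xi$ and $P$ to $\mathfrak g$, keeping $P$ positive definite. Then $(\xi+P)\circ\log$ is the required function. ∎

*Proof of Theorem B.* Write $A=\operatorname{supp}f$ and $B=\operatorname{supp}g$. Let $z=ab$ be an exposed point of $AB$, with $a\in A$ and $b\in B$.

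**Uniqueness of the factorization.** Suppose also that $z=a'b'$ with $a'\in A$ and $b'\in B$. For $x=b^{-1}b'$, both $zx=ab'$ and $zx^{-1}=a'b$ lie in $AB$. Hence $x=e$, and $(a',b')=(a,b)$. This proves the theorem if $G$ is discrete, so let $n=\dim G>0$.

Translate $f$ on the left by $a^{-1}$ and $g$ on the right by $b^{-1}$, and replace $\omega(x,y)$ by $\omega(ax,yb)$. We may thus assume that $a=b=z=e$.

**The kernel.** Use exponential coordinates to identify a neighbourhood of $e$ with a neighbourhood of $0$ in $\mathfrak g=\mathbb R^n$. Multiplication is a real-analytic map
$$m(x,y)=x+y+\tfrac12[x,y]+\cdots .$$
By Lemma 3, some $\varphi=\xi+P$ is negative on $(AB\cap W)\setminus\{0\}$, where $W$ is a coordinate neighbourhood of $0$. The part of the Taylor series of $\varphi(m(x,y))$ that is bilinear in $x$ and $y$ is
$$\beta(x,y)=P(x+y)-P(x)-P(y)+\tfrac12\xi([x,y]).$$
Since $\beta(x,x)=2P(x)$, we have $\beta(x,y)\ge c|x|^2-C|x||x-y|$ for some $c,C>0$. We can therefore fix $t>0$ such that
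$$2\beta(x,y)+t|x-y|^2>0\qquad\text{for }(x,y)\ne(0,0).\tag{11}$$

Put
$$\Theta(X,X')=\varphi(X)+\varphi(X')-\tfrac t2|X-X'|^2 .$$
For $u=(u_1,u_2)$ and $v=(v_1,v_2)$ near $0$ in $\mathbb R^{2n}$, define
$$\Psi(u,v)=\Theta\big(m(u_1,v_2),\,m(v_1,u_2)\big),\qquad\alpha(u,v)=\omega(u_1,v_2)\,\overline{\omega(v_1,u_2)} .$$
These functions are real-analytic, and $\alpha(0,0)\ne0$. The function $\Psi$ is real, symmetric and zero at the origin. The part of its Taylor series that is bilinear in $u$ and $v$ is
$$\beta(u_1,v_2)+\beta(v_1,u_2)+t(u_1-u_2)\cdot(v_1-v_2).$$
This form is positive definite by (11). Let $U\subset\mathbb R^{2n}$ be given by Proposition 2.

**Localization.** Choose a smooth cutoff $\chi$ equal to $1$ near $0$, with support so small that $\operatorname{supp}\chi\times\operatorname{supp}\chi$ lies in $U$ and is mapped into $W$ by $m$. Put
$$f_0=\chi f,\qquad g_0=\chi g,\qquad\nu=f_0*_\omega g_0 .$$
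The distribution $f\otimes g-f_0\otimes g_0$ is supported in a compact subset of $(A\times B)\setminus\{(e,e)\}$. By uniqueness of the factorization, the image of this set under multiplication omits $e$. Hence $\nu=f*_\omega g$ near $e$.

Suppose that $e\notin\operatorname{supp}(f*_\omega g)$. Then $\operatorname{supp}\nu$ is a compact subset of $(AB\cap W)\setminus\{0\}$, so $\varphi\le-c_1<0$ on a neighbourhood of it. Since $\nu$ has finite order,
$$\langle\nu\otimes\bar\nu,\ e^{\lambda\Theta}\rangle=O(e^{-c_1\lambda}).$$

**Regrouping.** Let $h=f_0\otimes\bar g_0\in\mathcal E'(U)$. By the definition of $\nu$,
$$
\begin{aligned}
\langle\nu\otimes\bar\nu,\ e^{\lambda\Theta}\rangle
&=\big\langle f_0(u_1)\otimes g_0(v_2)\otimes\bar f_0(v_1)\otimes\bar g_0(u_2),\ \alpha e^{\lambda\Psi}\big\rangle\\
&=\big\langle h(u)\otimes\bar h(v),\ \alpha e^{\lambda\Psi}\big\rangle .
\end{aligned}
$$
Proposition 2 gives $0\notin\operatorname{supp}h=\operatorname{supp}f_0\times\operatorname{supp}g_0$. This contradicts $e\in A\cap B$. ∎

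## 4. Finding exposed points by slicing

Write $\operatorname{Exp}K$ for the set of exposed points of $K$. The next lemma lifts exposed points from an outermost slice. It is an analogue of Straszewicz's theorem in convex geometry.

**Lemma 4.** *Let $K$ be a nonempty compact subset of a Lie group, let $q$ be admissible, and let $K'$ be the set where $q|_K$ attains its maximum. Then $\operatorname{Exp}K'\subset\overline{\operatorname{Exp}K}$.*

*Proof.* First observe that, on any segment $\{z\exp tY:|t|\le1\}$, the maximum of $q$ is attained at an endpoint. Indeed, the set of maximizing parameters in $(-1,1)$ is relatively closed, and it is open by (Q1).

Left translations and addition of constants preserve admissibility. So we may assume that the given exposed point of $K'$ is $e$ and that $q(e)=0$. Then $q\le0$ on $K$. If $x,x^{-1}\in K$, then (Q1) gives $x,x^{-1}\in K'$, and hence $x=e$. Thus $e$ is extreme in $K$.

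Lemma 3 provides a compact neighbourhood $W$ of $e$, a constant $c>0$, and a smooth function $\varphi$ near $W$ such that
$$\varphi(e)=0,\qquad\varphi<0\text{ on }(K'\cap W)\setminus\{e\},\qquad X^2\varphi\ge c|X|^2\text{ on }W.$$
By (Q2), on $W\cap\{q\le0\}$ we have, for every integer $M\ge1$,
$$X^2(e^{Mq})\ge e^{Mq}\big(M^2(Xq)^2-CM|X||Xq|\big)\ge-\tfrac14C^2|X|^2 .$$
Fix $\varepsilon>0$ with $\varepsilon C^2<4c$. For every $M$, the function
$$\varphi_M=\varphi+\varepsilon e^{Mq}$$
is strictly convex at each point of $W\cap\{q\le0\}$. Shrink $W$ so that also $\varphi<\varepsilon$ on $W$.

Let $z_M$ maximize $\varphi_M$ on $K\cap W$. Then $\varphi_M(z_M)\ge\varphi_M(e)=\varepsilon$, which implies $\varphi(z_M)\ge0$. Let $z_*$ be a cluster point of $(z_M)$. If $q(z_*)<0$, then $\varphi_M(z_M)\to\varphi(z_*)<\varepsilon$ along a subsequence, which is impossible. So $z_*\in K'\cap W$ and $\varphi(z_*)\ge0$, forcing $z_*=e$.

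Hence $z_M\to e$. For large $M$, the point $z_M$ is interior to $W$, so it is a local maximum of $\varphi_M|_K$.

It remains to show that $z_M$ is extreme in $K$ for large $M$. Otherwise, along a subsequence, there are $x_M\ne e$ with $z_Mx_M^{\pm1}\in K$. The $x_M$ lie in the compact set $K^{-1}K$, and each cluster point $x$ satisfies $x^{\pm1}\in K$. Since $e$ is extreme, $x_M\to e$. For large $M$ we can write $x_M=\exp Y_M$ with $0\ne Y_M\to0$.

For large $M$, the segment $\{z_M\exp tY_M:|t|\le1\}$ lies in $W$. By the first observation, $q\le0$ on it. Thus $\varphi_M$ is strictly convex along the segment, and is larger at one of its endpoints than at $z_M$. Both endpoints lie in $K\cap W$, contradicting the choice of $z_M$. ∎

**Lemma 5.** *If a connected Lie group acts smoothly on $\mathbb R$, then $q(z)=z\cdot s_0$ is admissible for every $s_0\in\mathbb R$.*

*Proof.* Each $z$ acts by a diffeomorphism $\tau_z$ with $\tau_z'>0$. The hypotheses of (Q1) therefore say that $x\cdot s_0\le s_0$ and $x^{-1}\cdot s_0\le s_0$. They force $x\cdot s_0=s_0$, which proves (Q1).

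Let $V_X(s)=\frac d{dt}\big|_{t=0}\exp(tX)\cdot s$. This is linear in $X$, and
$$Xq(z)=\tau_z'(s_0)V_X(s_0),\qquad X^2q(z)=Xq(z)\left(\frac{\tau_z''(s_0)}{\tau_z'(s_0)}V_X(s_0)+V_X'(s_0)\right).$$
This proves (Q2). ∎

We use the following structure theorem ([9]; see also [4, §1]): *a connected compact-free Lie group is isomorphic to $R\rtimes\widetilde{SL}_2(\mathbb R)^k$, where $R$ is simply connected and solvable and $k\ge0$.*

Consequently, every nontrivial such group acts smoothly and transitively on $\mathbb R$. If $k=0$, it has a Lie group homomorphism onto $\mathbb R$. If $k>0$, it maps onto $\widetilde{SL}_2(\mathbb R)$, which acts transitively on the universal cover of the real projective line.

**Proposition 6.** *Every nonempty compact subset $K$ of a connected compact-free Lie group $G$ has an exposed point. If $K$ is not a singleton, it has at least two.*

*Proof.* We use induction on $\dim G$. Dimension zero is trivial.

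Choose a smooth transitive action on $\mathbb R$, and let $H$ be the stabilizer of $0$. It is closed, compact-free and of dimension $\dim G-1$. It is connected because $G$ is connected and $G/H\cong\mathbb R$ is simply connected.

Let $q(z)=z\cdot0$, and let $K'$ be the set where $q|_K$ is maximal. It lies in a single coset $aH$. By induction and Lemma 3(ii), $a^{-1}K'$ has an exposed point in $G$, and hence so does $K'$. By Lemmas 4 and 5, $\overline{\operatorname{Exp}K}$ meets $K'$. In particular, $\operatorname{Exp}K\ne\emptyset$.

Suppose that $K$ is not a singleton. If $q$ is constant on $K$, then $K=K'$, and induction gives two exposed points. Otherwise apply the same argument to $-q$, the orbit map of the reflected action. Then $\overline{\operatorname{Exp}K}$ meets two disjoint sets, so $\operatorname{Exp}K$ has at least two points. ∎

## 5. Proofs of Theorems A and C and Corollary D

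*Proof of Theorem C.* Let $K=AB$, and let $K'$ be the set where $q|_K$ is maximal. Proposition 6, Lemma 4 and Theorem B give
$$\emptyset\ne\operatorname{Exp}K'\subset\overline{\operatorname{Exp}K}\subset\operatorname{supp}(f*_\omega g)\subset K .$$
This proves the equality of maxima. Taking $q=0$ shows that $f*_\omega g\ne0$.

In (a) and (b), the group law in exponential coordinates is $zx=z+x+\frac12[z,x]$. Every linear functional $q$ satisfies $q(zx)+q(zx^{-1})=2q(z)$, so it is admissible. Two compact sets on which every linear functional has the same maximum have the same convex hull. ∎

*Proof of Theorem A.* We first recall two elementary facts from [4].

If $L$ is a nontrivial compact subgroup with Haar measure $m_L$, and $e\ne x\in L$, then $(\delta_e-\delta_x)*m_L=0$. So (2) implies (1).

If $\mu*\nu=0$ with $\mu,\nu\ne0$, approximate identities provide $u,v\in C_c(G)$ with $u*\mu\ne0$ and $\nu*v\ne0$. These two elements of $C_c(G)$ have product zero. So (2) and (3) are equivalent.

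Now let $G$ be compact-free. By the Gleason–Yamabe theorem [8], every locally compact group has an open subgroup that is a Lie group modulo a compact normal subgroup. Hence $G$ is a Lie group.

Suppose that $G$ is connected. By Theorem C, $\mathcal E'(G)$ has no zero divisors. In particular, (1) implies (2).

If $f*g$ is a point mass, Theorem B shows that $\operatorname{supp}f\cdot\operatorname{supp}g$ has at most one exposed point. By Proposition 6 it is a singleton. Thus $f=\delta_a*u$ and $g=v*\delta_b$, where $u,v$ are supported at $e$ and $u*v=\delta_e$. Distributions supported at $e$ form the universal enveloping algebra of $\mathfrak g_{\mathbb C}$. By the Poincaré–Birkhoff–Witt theorem, degrees add in this algebra, so $u$ and $v$ are scalars. This determines the units.

Finally, let $G_0$ be the identity component, and suppose that $\Gamma=G/G_0$ has the unique product property. This means that, for all nonempty finite $S,T\subset\Gamma$, some element has exactly one expression $st$ with $s\in S$ and $t\in T$.

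Decompose nonzero $f,g\in\mathcal E'(G)$ into their nonzero restrictions to components:
$$f=\sum_{s\in S}f_s,\qquad g=\sum_{t\in T}g_t .$$
If $st$ is a unique product, the restriction of $f*g$ to the component $st$ is
$$f_s*g_t=\delta_a*f'*g'*\delta_b ,$$
where $a\in s$, $b\in t$, and $f',g'\in\mathcal E'(G_0)$ are nonzero. This is nonzero by the connected case.

By Strojnowski's theorem [15], there are at least two unique products unless $S$ and $T$ are both singletons. So $f*g=\delta_e$ forces $|S|=|T|=1$, and the statement about units also reduces to the connected case. ∎

*Proof of Corollary D.* The function $\varphi(z)=|\log z|^2$ is strictly convex on an open neighbourhood $W$ of $e$. Choose an identity neighbourhood $V\subset W$ such that, for all $z,z'\in V$, we can write $z^{-1}z'=\exp Y$ with $z\exp tY\in W$ for $|t|\le1$.

Let $K\subset V$ be nonempty and compact, and let $z$ maximize $\varphi$ on $K$. Strict convexity along these segments shows that $z$ is extreme, and hence exposed. Choose $U$ with $U^2\subset V$ and apply Theorem B. ∎
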